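# Short proofs of the two main lower bounds for streaming communication protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boczkowski, Kerenidis and Magniez introduced streaming communication protocols and proved two main results. The first is a tradeoff between memory and communication for block-composed functions. The second is a lower bound of $(e+1)/(e-1)$ on the approximation ratio for matching. We give short, self-contained proofs of both. The original proof of the matching bound uses Kapralov's streaming lower bound as a black box. Ours replaces that proof and the black box together by one graph with exact counts and one union bound. The only outside result we use is Hoeffding's inequality.

## 1. Introduction

We use the model of Boczkowski, Kerenidis and Magniez [BKM], and the numbering of their arXiv version.

Alice and Bob each read a stream, one symbol per time slot, and each keeps a state in $\{0,1\}^S$, where $S\ge1$. In every slot, each player computes a message, possibly empty, from the current state and input symbol. Each then computes a new state from the old state, the symbol and the message received. These maps may depend on the slot number and on public coins.

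After the streams end there is a last exchange and an output. About this step we use only that the output is determined by the two final states and the coins.

### 1.1 The tradeoff

Let $R$ and $T$ bound, on every input, the expected numbers of rounds and of transmitted bits. For ordinary two-party protocols, in which Bob gives the output, write $D(g)$ for the deterministic complexity of $g$. Write $C_\varepsilon(g)$ and $C^{\rm avg}_\varepsilon(g)$ for the worst-case and expected public-coin complexities with error $\varepsilon$.

Split two bit streams $x,y$ into consecutive blocks of lengths $t_1,\dots,t_L$, and let
$$f(x,y)=G\big(g_1(x^1,y^1),\dots,g_L(x^L,y^L)\big),$$
where the $g_\ell$ are nonconstant Boolean functions. The Boolean function $G$ is *non-trivial* if there is $a\in\{0,1\}^L$ such that, for every $\ell$, some $z$ satisfies $G(a_{<\ell},0,z)\ne G(a_{<\ell},1,z)$. Let $\lg t=\lceil\log_2(t+1)\rceil$ be the bit length of $t$.

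**Theorem 1** ([BKM, Theorem 3.3]). *If $G$ is non-trivial and a protocol computes $f$ with error $\varepsilon$, then for every $\delta>0$,*
$$R\ge\sum_{\ell=1}^L\frac{\delta C_{\varepsilon+\delta}(g_\ell)-S}{S+2\lg t_\ell+1},\qquad 
T\ge\sum_{\ell=1}^L\frac{\delta C_{\varepsilon+\delta}(g_\ell)-S}{1+2\lg t_\ell}.$$
*For deterministic protocols, the numerators may be replaced by $D(g_\ell)-S-1$. If $G$ is parity, they may be replaced by $C^{\rm avg}_\varepsilon(g_\ell)-S-4$.*

This statement makes explicit three points of accounting in the original proof.

- Logarithms are rounded to whole bits.
- A round is one nonempty message, so a slot in which both players speak counts twice. The definition in [BKM] counts such a slot once, but the proof there charges only one message per round. If such slots count once, the bound on $R$ must be halved. The appendix shows that this factor is necessary in the deterministic form.
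- The constants $1$ and $4$ pay for detecting that a block has no further messages. The simulation in [BKM] assumes that the players know when communication has ended. Under that assumption, both constants disappear from our proof too.

### 1.2 Matching

Here the streams list edges of a bipartite graph with sides $P,Q$, and the protocol must output a large matching of their union. A protocol is *one-way* if its only message goes from Alice to Bob after the streams end.

A stream has *vertex-arrival order* if the edges at each vertex of $Q$ are consecutive. As in the instance of [BKM], a vertex may occur in both streams. Let $\mathrm{OPT}$ be the size of a maximum matching of the union.

**Theorem 2** ([BKM, Corollary 4.3]). *For every $1\le\rho<\frac{e+1}{e-1}$ there is $\gamma>0$ with the following property. For all large $n$, there is a distribution on pairs of edge-disjoint vertex-arrival streams on $n$ vertices such that every one-way protocol with*
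$$S\le n^{1+\gamma/\log\log n}$$
*outputs a valid matching of size at least $\mathrm{OPT}/\rho$ with probability $o(1)$.*

The corollary in [BKM] says "communication", but the resource bounded there is memory, as their introduction and Theorem 4.7 state. We allow the protocol to output non-edges, and count this as failure.

### 1.3 Previous proofs and what is new

The theorems are due to [BKM]. Our contribution is the proofs.

**Theorem 1.** The only previous proof I know is the original. It combines a message-shortening proposition, a clock simulation (compare [IW]), and a block lemma proved by truncation and Markov's inequality. A second block lemma handles parity. The bit bound and the deterministic case are left to the reader.

We keep their plan of embedding $g_\ell$ in one block and capping the simulation, with two simplifications.

1. One simulation, which reveals a packet at a time, handles rounds, bits, long messages and simultaneous messages.
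2. The hard block is any input on which a too-cheap protocol fails. That failure gives both the required value $g_\ell=a_\ell$ and the required communication.

The saving here is modest, since the original is already elementary.

**Theorem 2.** The original proof defines a class of hard distributions, proves a lifting theorem for that class, and extracts such a distribution from lemmas of Kapralov [K]. A further step makes the streams edge-disjoint.

Most of the work is in [K]. Even its warm-up construction uses random subsampling, Chernoff bounds and the removal of atypical lines. The full proof adds nearly orthogonal directions and an information-theoretic analysis.

Assadi, Jiang and Xiang [AJX1] recently simplified this type of argument. Their general framework uses extended Ruzsa–Szemerédi graphs, blueprint expansions and a compression lemma. They used it to show that ratio $2$ is optimal for a single stream with arbitrary edge order [AJX2].

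Our proof is direct and needs neither the lifting theorem nor that framework.

1. We work on a torus and take $k$ copies of each point of $P$. The hidden matching is then an explicit bijection and every count is exact. No subsampling or cleanup is needed.
2. The error from near-orthogonality is absorbed by giving up two colour classes. The construction has a single constant parameter.
3. Each edge carries a random shift, so outputting it means guessing a fair coin. A union bound replaces the information theory. The same shifts make the streams edge-disjoint.

Several ingredients are borrowed. Nearly orthogonal directions come from [F+] and [GKK]. The nested sets and the vertex cover come from [K], and product constructions appear in [K] and [AJX1]. Gluing two copies under random names comes from [BKM]. The shifts are a variant of the parallel/crossed edge gadget found in [VY] and [BKM].

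## 2. Proof of Theorem 1

Describe every nonempty message by *packets* of $b$ bits.

- For the bound on $T$, the packets are the bits of the message, and $b=1$.
- For the bound on $R$, there is one packet, consisting of the sender's state and input bit, and $b=S+1$. The receiver can compute the message from it.

In both cases we must bound the expected number of packets from below, and the denominator for a block of length $t$ is $w=b+2\lg t$.

**Lemma 3.** *Suppose two ordinary players know the coins, the states at the start of a block, and their own inputs in that block. They can list the packets of the block one at a time, using $w$ bits per packet. When none is left, they detect this with $2\lg t$ bits, and each knows their own state at the end of the block.*

*Proof.* Order the packets by slot, then with Alice before Bob, then by position in the message. The players maintain a list that is an initial segment of this order.

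Each privately runs their own side through the block, pretending that the other side sends only the listed packets. Each announces the slot of their first unlisted packet, or "none". The player with the earlier slot, Alice in a tie, sends that packet.

Let $j$ be the slot of the true next packet. All packets in earlier slots are listed, so both private runs are correct up to and including the sending step of slot $j$. Hence nobody announces a slot before $j$, and a player announces $j$ exactly when they have an unlisted packet there. So the correct packet is appended.

If no packet is left, both private runs are correct throughout and both players announce "none". ∎

We now choose the input block by block, keeping $g_\ell=a_\ell$. The number $m$ of packets in a block does not depend on later blocks. So it suffices to make $\mathbb E\,m$ large in each block and add.

**A protocol for $g_\ell$.** Suppose the blocks before $\ell$ have been chosen. By non-triviality, there is a setting of the later blocks under which $f$, as a function of block $\ell$, is $g_\ell$ or its negation.

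Given an input for $g_\ell$, both players run the fixed prefix on their own and apply Lemma 3. Alice sends her resulting state, and Bob runs the fixed suffix alone. This computes $g_\ell$ with error $\varepsilon$, using
$$mw+2\lg t_\ell+S\quad\text{bits}. \tag{1}$$

For an integer $K\ge0$, *cap* this protocol as follows. If the list reaches $K$ packets, Alice sends one bit saying whether she would now announce "none", followed by the last state of her private run. Bob then knows whether $m>K$. If so, he outputs $1-a_\ell$. Otherwise he finishes as before. The capped protocol always uses at most $Kw+S+1$ bits.

**Choosing the block.** Put $C=C_{\varepsilon+\delta}(g_\ell)$, and let $K$ be the largest integer with $Kw+S+1<C$.

If $K\ge0$, the capped protocol costs less than $C$, so on some input it errs with probability greater than $\varepsilon+\delta$. Take that input as block $\ell$. The uncapped protocol errs with probability at most $\varepsilon$. So with probability greater than $\delta$, we have $m>K$ and the answer $1-a_\ell$ is wrong. Therefore
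$$g_\ell=a_\ell\qquad\text{and}\qquad \mathbb E\,m\ge\delta(K+1)\ge\frac{\delta(C-S-1)}{w}. \tag{2}$$
If $K<0$, any block with $g_\ell=a_\ell$ satisfies (2).

We may assume $\delta<1/2$, since otherwise $C=0$. Then $\delta(S+1)\le S$, and summing (2) proves both displayed inequalities of Theorem 1.

**Deterministic protocols.** Use $C=D(g_\ell)$ in the same argument. On an input where the capped protocol fails, $g_\ell=a_\ell$ and $m\ge K+1\ge(C-S-1)/w$.

**Parity.** Now every prefix is allowed, so no cap is needed. Choose an input on which the uncapped protocol has expected cost at least $C^{\rm avg}_\varepsilon(g_\ell)$. By (1), it only remains to reduce the cost of the last pair of announcements from $2\lambda$ to at most $4$, where $\lambda=\lg t_\ell$.

For $\lambda\le2$ there is nothing to do. For $\lambda\ge3$, write slots as $\lambda$-bit strings. Alice encodes a slot $1z$ as $1z$, a slot $0z$ as $01z$, and "none" as $00$. In the first two cases Bob replies with the earlier of their slots (hers if he has none), omitting its leading zero in the second case. In the third case he sends one bit saying whether he has a slot, followed by the slot if he does. Every pair of announcements still costs at most $2\lambda$ bits, and the last costs $3$. ∎

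## 3. Proof of Theorem 2

We build a graph with a small vertex set $W$ that covers all but a few edges. The players receive copies of this graph glued along $W$. A large matching must use the uncovered edges, but these pass through the stream before a player can tell which they are.

Fix an integer $k\ge3$, and let $d$ be large. Implied constants may depend on $k$.

### 3.1 Directions and colours

Let $F\subseteq\{\pm1\}^d$ be a maximal set with $|\langle u,v\rangle|\le d/k$ for all distinct $u,v\in F$. By Hoeffding's inequality [H], for fixed $u$, at most a $2e^{-d/(2k^2)}$ fraction of $v\in\{\pm1\}^d$ have $|\langle u,v\rangle|>d/k$. By maximality these sets, for $u\in F$, cover the cube. So
$$|F|\ge\tfrac12e^{d/(2k^2)}. \tag{3}$$

Let $\Gamma=\mathbb Z_{(k+1)d}^{\,d}$. The *colour* of $y\in\Gamma$ in direction $u\in F$ is
$$c_u(y)=\left\lfloor\frac{\langle y,u\rangle\bmod (k+1)d}{d}\right\rfloor\in\{0,\dots,k\}.$$
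For $1\le c\le k$, reading colours modulo $k+1$, we have three facts.

- **(a)** The $k+1$ colours in direction $u$ are equally frequent, because $y\mapsto\langle y,u\rangle$ is a homomorphism onto $\mathbb Z_{(k+1)d}$.
- **(b)** Replacing $y$ by $y-cu$ lowers $c_u$ by exactly $c$, because $\langle u,u\rangle=d$.
- **(c)** The same move changes $c_v$ by at most $1$ for every other $v\in F$, because $|c\langle u,v\rangle|\le d$.

### 3.2 The base graph

Choose independent uniform *secrets* $v_1,\dots,v_k\in F$. For $0\le i\le k$, put
$$U_i=\{x\in\Gamma^k:\ c_{v_j}(x_j)\ne0\text{ for all }j\le i\}.$$
Write $N=|\Gamma|^k$ and $q=(\frac k{k+1})^k$. By (a), $|U_i|=(\frac k{k+1})^iN$. In particular, $|U_k|=qN$.

The graph $H$ has disjoint sides $P=\Gamma^k\times[k]$ and $Q=\Gamma^k\times[2k]$. Its edges come in batches.

- **Batch $i$, for $1\le i\le k$.** For every $x\in U_{i-1}$ and every $u\in F$ with $c:=c_u(x_i)\ne0$, join $(x,i)\in Q$ to $(x',c)\in P$. Here $x'$ is $x$ with $x_i$ replaced by $x_i-cu$. This edge has *direction* $u$. It is *special* if $u=v_i$.
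- **Final batch.** For every $x\in U_k$ and $c\in[k]$, join $(x,k+c)\in Q$ to $(x,c)\in P$.

Different directions give different edges, since $0<2c<(k+1)d$. Note that the edge set of batch $i$ depends only on $v_1,\dots,v_{i-1}$.

Call $(x,i)\in Q$ *free* if $i\le k$, $x\in U_k$ and $2\le c_{v_i}(x_i)\le k-1$. Let $W$ consist of

- the vertices $U_k\times[k]$ in $P$, and
- the vertices $(x,i)\in Q$ with $i\le k$ and $x\in U_{i-1}$ that are not free.

Call an edge *exposed* if neither endpoint lies in $W$.

**Lemma 4.** *The graph $H$ has a matching of size $kN$. The exposed edges are special and form a matching of size $(k-2)qN$. Moreover,*
$$|W|=\big((k+1)(1-q)+2q\big)N.$$

*Proof.* By (b), the special edges of batch $i$ match $U_i\times\{i\}\subseteq Q$ bijectively to $(U_{i-1}\setminus U_i)\times[k]\subseteq P$. The inverse takes $(x',c)$ and adds $cv_i$ to coordinate $i$. The final batch matches $U_k\times[k]$. Together these edges form a matching that covers $P$.

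Every edge of the final batch meets $W$, so an exposed edge must start at a free vertex $(x,i)$. By (c), a non-special edge at that vertex keeps the $v_i$-colour of coordinate $i$ nonzero. It changes no other coordinate, so it ends in $U_k\times[k]\subseteq W$. The special edge makes that colour zero, so it ends outside $W$. Thus the exposed edges are exactly the special edges at free vertices.

By (a), each of the $k$ batches has $\frac{k-2}{k}qN$ free vertices. This gives the number of exposed edges, and
$$|W|=kqN+\sum_{i=0}^{k-1}|U_i|-(k-2)qN=\big((k+1)(1-q)+2q\big)N.\qquad∎$$

### 3.3 The two streams

**Names.** Let $\pi$ be a uniform side-preserving permutation of $(P\cup Q)\times\{A,B\}$, independent of the secrets. Each player gets a copy of $H$. Alice's name for a vertex $p$ is $\pi(p,A)$. Bob's name for it is $\pi(p,A)$ if $p\in W$, and $\pi(p,B)$ otherwise. So the copies share exactly the vertices of $W$.

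**Shifts.** Replace each name by four vertices indexed by $\mathbb Z_4$. Give each edge of each copy an independent *shift* $s$, uniform in $\{0,1\}$ for Alice and in $\{2,3\}$ for Bob. An edge from a $Q$-name $\alpha$ to a $P$-name $\beta$ is replaced by its four *lifts*
$$\{(\alpha,j),(\beta,j+s)\},\qquad j\in\mathbb Z_4.$$
We draw the shifts in advance for all pairs in $Q\times P$, independently of $\pi$ and the secrets.

Each player receives their lifted edges batch by batch. Within a batch, the vertices of $Q\times\mathbb Z_4$ arrive in a fixed order, under their names, each with its edges in a fixed order of $F$. Both streams have vertex-arrival order. They are edge-disjoint because the players use different shifts. There are $24kN$ vertices in all.

Alice's matching from Lemma 4 and Bob's exposed edges use disjoint names. Their lifts give
$$\mathrm{OPT}\ge4\big(k+(k-2)q\big)N. \tag{4}$$

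### 3.4 Few exposed edges are found

**Lemma 5.** *Suppose $S\le N\sqrt{|F|}$, and fix a player and a batch $i\le k$. The probability that the output is valid and contains lifts of at least $N/k$ exposed edges of that player's batch $i$ is $o(1)$ as $d\to\infty$.*

*Proof.* First consider Alice. Fix all randomness, including $\pi$ and the protocol's coins, except for $v_i$ and the vector $X$ of shifts in her batch $i$.

Her state $z$ after batch $i$ depends on $X$ but not on $v_i$. The rest of her stream and all of Bob's stream depend on $v_i$ but not on $X$. Hence the output is a function $\mathrm{out}(z,v_i)$.

For any state $z$ and direction $v$, consider the edges of Alice's batch $i$ that are exposed when $v_i=v$. All of them have direction $v$, and Bob does not use the names of their endpoints. If $\mathrm{out}(z,v)$ contains a pair $\{(\alpha,j),(\beta,j')\}$ over such an edge, it *guesses* that the shift of this edge is $j'-j$. In a valid output every guess is right.

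Given $X$, say that $v$ is *won* if $\mathrm{out}(z(X),v)$ makes guesses about at least $N/k$ edges and all are right. Put $r=k(\sqrt{|F|}+2)$.

Suppose at least $r$ directions are won. Then for some state $z$ and some set $F'\subseteq F$, the outputs $\mathrm{out}(z,v)$ with $v\in F'$ correctly guess at least $rN/k$ distinct shifts. For fixed $(z,F')$ these guesses do not depend on $X$, and the shifts are independent fair coins. A union bound over $(z,F')$ gives
$$\Pr_X[\text{at least $r$ directions are won}]\le2^{S+|F|-rN/k}\le2^{-N},$$
where we used $|F|\le2^d\le N$. Since $v_i$ is uniform and independent of $X$,
$$\Pr[v_i\text{ is won}]\le2^{-N}+\frac r{|F|}=o(1).$$

For Bob, let $\iota$ swap $(p,A)$ and $(p,B)$ for every $p\notin W$. The permutation $\pi\circ\iota$ is again uniform and independent of the secrets and shifts. In terms of it, the two naming rules are exchanged. So the same argument applies with $\pi\circ\iota$ fixed in place of $\pi$. ∎

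### 3.5 Conclusion

Assume $S\le N\sqrt{|F|}$. A matching has at most $4|W|$ edges meeting the shared vertices, and each of its other edges is a lift of an exposed edge. Apply Lemma 5 to the $2k$ choices of player and batch. With probability $1-o(1)$, the output is invalid or has size at most
$$4|W|+4\cdot2k\cdot\frac Nk=4\big((k+1)(1-q)+2q+2\big)N.$$
By (4), $\mathrm{OPT}$ exceeds this size by a factor of at least
$$\rho_k=\frac{k+(k-2)q}{(k+1)(1-q)+2q+2}.$$
As $k\to\infty$ we have $q\to1/e$, so $\rho_k\to\frac{e+1}{e-1}$. Fix $k$ with $\rho_k>\rho$.

Given a large $n$, take the largest $d$ with $24kN\le n$, and pad with isolated vertices. Since $N=((k+1)d)^{kd}$, we have $d=\Theta(\log n/\log\log n)$. Increasing $d$ by one multiplies $N$ by $d^{O(1)}$, so $N\ge n/d^{O(1)}$. By (3),
$$N\sqrt{|F|}\ge n\,e^{\Omega(d)}=n^{1+\Omega(1/\log\log n)}.$$
This proves Theorem 2. ∎

## Appendix: why a round must be one message

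This example is not used in the proofs. It shows that the deterministic round bound fails if a slot in which both players speak counts only once.

Take $L=1$ and let $G$ be the identity. Each stream has $s+1$ phases, and each phase has two halves of $s$ bits. Let $g=1$ exactly when, for every $i\le s$, each player's second half in phase $i$ equals the other player's first half in phase $i+1$. This is equality on $2s^2$ bits, so $D(g)\ge2s^2$.

The players can store their second halves, swap them in one slot, and check them against the next first halves as these arrive. With a final exchange of verdicts, this uses $S=s+O(\log s)$ bits of memory and $s+1$ active slots. The deterministic bound, however, is
$$\frac{D(g)-S}{S+2\log_2 t_1+1}\ge(2-o(1))s.$$
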